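# 2-Selmer groups as ring class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yoo and Yu place the 2-Selmer rank of a "nice" elliptic curve over a number field $K$ in an interval of length $[K:\mathbb Q]$, determined by the seminarrow class group of a cubic field. We replace the maximal order by the order attached to the 2-division polynomial. The inequality then becomes an equality whenever the Tamagawa numbers are odd and the reduction above 2 is not additive. With no hypothesis at all, the dual of the 2-Selmer group is an explicit quotient of the seminarrow Picard group of this order. We prove this for all hyperelliptic Jacobians of odd degree. We also show, for every $K$, that the interval given by the maximal order cannot be shortened for nice elliptic curves, if rational 2-torsion is allowed.

## 1. Introduction

Let $K$ be a number field. Let $F\in K[x]$ be monic and separable of degree $m=2g+1\ge 3$, not necessarily irreducible. Let $J$ be the Jacobian of $C:y^2=F(x)$, and put $L=K[x]/(F)=K[\theta]$ and $L_v=L\otimes K_v$.

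For an abelian group $G$ write $\operatorname{rk}G=\dim_{\mathbb F_2}G/2G$. For a finite place $v$, let $O_v$ be the ring of integers of $K_v$, let $k_v$ be its residue field, and let $\Phi_v$ be the Néron component group of $J$. Put $d_v=[K_v:\mathbb Q_2]$ if $v\mid 2$, and $d_v=0$ otherwise.

For a real place $v$, let $\theta_1<\dots<\theta_{2l+1}$ be the real roots of $F$, and let $\alpha_i$ be the corresponding components of $\alpha\in L_v$. Put
$$\Omega_v=\{\alpha\in L_v^\times:\ \alpha_1>0,\ \ \alpha_{2i}\alpha_{2i+1}>0\ \text{ for }1\le i\le l\}.$$
For complex $v$ put $\Omega_v=L_v^\times$.

Let $A\subset L$ be an $O_K$-order. Its *seminarrow Picard group* $\operatorname{Pic}^\infty(A)$ is the group of invertible fractional $A$-ideals, modulo the ideals $\alpha A$ with $\alpha\in L^\times$ lying in every $\Omega_v$. Define
$$n(A)=\operatorname{rk}\operatorname{Pic}^\infty(A)-\operatorname{rk}\operatorname{Cl}^+(K),$$
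where $\operatorname{Cl}^+(K)$ is the narrow class group. When $L$ is a cubic field over $K$, $\operatorname{Pic}^\infty(O_L)$ is the seminarrow class group of [YY].

### 1.1. Previous results

Building on Brumer–Kramer [BK], Li [Li] and Barrera Salazar–Pacetti–Tornaría [BPT1], Yoo and Yu proved the following. Niceness is a local condition, recalled in §5.

**Theorem** ([YY, Thm. 1.6]). *If $g=1$, $F$ is irreducible, and $J$ is nice at all finite places, then*
$$n(O_L)\le \dim \operatorname{Sel}_2(J/K)\le n(O_L)+[K:\mathbb Q].\tag{1}$$

Barrera Salazar, Pacetti and Tornaría [BPT2] then treated arbitrary $g$. They assume that $\operatorname{Cl}^+(K)$ has odd order and that a local condition $(\dagger)$ holds everywhere. Their interval has length $g[K:\mathbb Q]$ plus correction terms at the places above 2. Wang [Wa] proved an analogue for the $(1-\zeta_p)$-Selmer groups of superelliptic Jacobians, with $p$ odd. Earlier, Schaefer [S2] had compared Selmer groups with unramified classes for general isogenies.

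These general results all use class groups of maximal orders. For 2-Selmer groups they lose $gd_v$ at each $v\mid 2$, even at a place of good reduction. We remove this loss.

### 1.2. Elliptic curves

Suppose that $f=f_0x^m+\dots+f_m\in O_v[x]$ has degree $m$ and has a root $\vartheta$ generating $L_v$. The ring of the binary form $f$, due to Birch–Merriman and Nakagawa (see [Wo, §2]), is
$$R_f=O_v+\sum_{i=1}^{m-1}O_v\,(f_0\vartheta^i+f_1\vartheta^{i-1}+\dots+f_{i-1}\vartheta).\tag{2}$$
It is an order in $L_v$ of discriminant $\operatorname{disc}f$.

Let $J=E$ be an elliptic curve. Let $R_E\subset L$ be the order whose completion at each finite $v$ is the ring of the 2-division polynomial $4x^3+b_2x^2+2b_4x+b_6$ of a minimal equation at $v$. Its discriminant is $16$ times the minimal discriminant of $E$. Let $\mathfrak s$ be the ideal generated locally by $2,a_1,a_3$. It divides $2$, and its prime factors are exactly the even primes of additive reduction.

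**Theorem 1.** *For every elliptic curve $E$ over every number field $K$,*
$$n(R_E)-\sum_v\operatorname{rk}\Phi_v(k_v)-\log_2 \#(O_K/\mathfrak s)\ \le\ \dim\operatorname{Sel}_2(E/K)\ \le\ n(R_E).$$
*In particular, if all Tamagawa numbers are odd and $E$ has no additive reduction above $2$, then*
$$\boxed{\ \dim\operatorname{Sel}_2(E/K)=\operatorname{rk}\operatorname{Pic}^\infty(R_E)-\operatorname{rk}\operatorname{Cl}^+(K).\ }$$

The prime 2 may be arbitrarily ramified in $K$, and the reduction may be supersingular. The equality applies to every curve in the tables of [YY, §5], including the fifteen for which the method of that paper leaves the Selmer rank undetermined.

### 1.3. Arbitrary genus

At each finite $v$ choose an equation of $C$ of the form
$$y^2+Q(x)y=P(x),\qquad P,Q\in O_v[x],\quad P\text{ monic of degree }m,\quad \deg Q\le g.\tag{3}$$
It is to be obtained from $y^2=F(x)$ by a substitution $(x,y)\mapsto(a^2x+a',\,a^m(y+Q/2))$ with $a\in K_v^\times$ and $a'\in K_v$. For almost all $v$ take $y^2=F(x)$ itself.

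Let $R\subset L$ be the order with completions $R_v=R_{Q^2+4P}$. It exists because $R_v$ is maximal for almost all $v$. Put $s_v=\min\{v(2),v(Q)\}$, where $v(Q)$ is the least valuation of a coefficient of $Q$.

Let $\mathcal C_v\to\mathbb P^1_{O_v}$ be the projective Weierstrass model defined by (3), and let $\pi_v$ be a uniformizer. For $s\ge0$, let $J_v^s\subset J(K_v)$ be the image of the group of degree-zero line bundles on $\mathcal C_v$ that are trivial modulo $\pi_v^s$. For $s=0$ the last condition is empty. Put
$$G_v=J(K_v)/J_v^{s_v},\qquad \tau_v=\operatorname{rk}G_v .$$

If $\mathcal C_v$ is regular, then $J_v^0=J(K_v)$, as one sees by taking closures of divisors. Hence $G_v=0$ for almost all $v$. If $g=1$ and (3) is minimal, the usual identification of $\operatorname{Pic}^0$ with the smooth locus shows that $J_v^s$ is the standard filtration subgroup $E_s(K_v)$.

For an order $A$ put
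$$\mathcal P(A)=\operatorname{coker}\big(\operatorname{Cl}^+(K)\to\operatorname{Pic}^\infty(A)\big)\otimes\mathbb F_2 .$$
This space has dimension $n(A)$ by Lemma 5.

**Theorem 2.** *For all $K$, all $F$, and all choices of the equations (3), there is an exact sequence*
$$\bigoplus_{v\nmid\infty} G_v\longrightarrow \mathcal P(R)\longrightarrow \operatorname{Hom}\big(\operatorname{Sel}_2(J/K),\pm1\big)\longrightarrow0 .$$
*The first map sends the class of a divisor $D$ over $K_v$ avoiding the Weierstrass points to the ideal generated by $(x-\theta)(D)$ at $v$ and by $1$ elsewhere. Consequently*
$$n(R)-\sum_v\tau_v\le\dim\operatorname{Sel}_2(J/K)\le n(R).$$
*Moreover $\tau_v\le\operatorname{rk}(J(K_v)/J_v^0)+g\,s_v\log_2\#k_v$. In particular, if all $\mathcal C_v$ are regular and $Q\not\equiv0 \pmod{\pi_v}$ for each $v\mid2$, then $\operatorname{Sel}_2(J/K)$ is canonically dual to $\mathcal P(R)$.*

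For example, if $E/\mathbb Q$ has negative squarefree minimal discriminant, then $\operatorname{Sel}_2(E/\mathbb Q)\cong\operatorname{Hom}(\operatorname{Pic}R_E,\pm1)$.

The next theorem contains both (1) and the bounds of Theorem 2. Let $t_v$ be the dimension of the image of
$$J(K_v^{\rm ur})[2]\longrightarrow\Phi_v(\bar k_v)/(\mathrm{Frob}_v-1)\Phi_v(\bar k_v).$$
The target has order $\#\Phi_v(k_v)$, so $t_v=0$ when the Tamagawa number is odd. For a set $S$ of finite places, let $R^S$ be the order that is maximal at the places in $S$ and agrees with $R$ elsewhere.

**Theorem 3.**

(a) *For every $S$,*
$$n(R^S)-\sum_{v\in S}t_v-\sum_{v\notin S}\tau_v\ \le\ \dim\operatorname{Sel}_2(J/K)\ \le\ n(R^S)+\sum_{v\in S}(t_v+gd_v).$$

(b) *$J$ is nice at $v$ if and only if $t_v=0$. If $J$ is nice at all finite places and $S=\{v:\tau_v\ne0\}$, then*
$$n(O_L)\le n(R^S)\le\dim\operatorname{Sel}_2(J/K)\le n(R^S)+g\sum_{v\in S}d_v\le n(O_L)+g[K:\mathbb Q].$$

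So for every curve covered by (1) we obtain a subinterval of (1). Only the even primes with additive reduction or even Tamagawa number contribute to its length. Condition $(\dagger)$ implies niceness (see §5), so the outer bounds in (b) also hold in the setting of [BPT2], with no correction terms and no hypothesis on $K$.

Finally, the number $n(O_L)$ alone cannot give a shorter interval.

**Theorem 4.** *For every number field $K$, each of the values $n(O_L)$ and $n(O_L)+[K:\mathbb Q]$ equals $\dim\operatorname{Sel}_2(E/K)$ for infinitely many elliptic curves $E/K$ with distinct $j$-invariants. These curves can be taken to be nice everywhere and to satisfy the hypotheses of the equality in Theorem 1.*

The curves constructed for Theorem 4 have a rational point of order 2.

The main new ingredient is Theorem 6, which identifies the units of $R_v$ with the Kummer image of $J_v^{s_v}$. For $g=1$, other descriptions of the Kummer image at even primes were known for ordinary and multiplicative reduction, and for supersingular reduction over unramified extensions of $\mathbb Q_2$ [BK, YY]. The computation of $t_v$ in Lemma 8 is essentially due to Schaefer [S2, §3].

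## 2. Descent and class field theory

Let $H$ be the kernel of the norm $N:L^\times/L^{\times2}\to K^\times/K^{\times2}$, and define $H_v$ in the same way. Write $\langle\alpha,\beta\rangle_v=\prod_{w\mid v}(\alpha,\beta)_w$ for the product of the quadratic Hilbert symbols.

For $c\in K_v^\times$ we have $\langle\alpha,c\rangle_v=(N\alpha,c)_v$. Since $m$ is odd, $L_v^\times/L_v^{\times2}$ is therefore the orthogonal direct sum of $K_v^\times/K_v^{\times2}$ and $H_v$. The projection to $H_v$ is
$$\operatorname{pr}(\alpha)=\alpha N(\alpha).$$
The pairing is perfect on $H_v$, and $\perp$ will denote orthogonal complements in $H_v$.

We use the following standard facts.

**(D1)** There are identifications $H^1(K,J[2])=H$ and $H^1(K_v,J[2])=H_v$, compatible with field extension. The Kummer map $\delta$ sends a degree-zero divisor $\sum n_i\,p_i$ avoiding the Weierstrass points to $\prod(x(p_i)-\theta)^{n_i}$ [S1]. This formula is unchanged by the substitutions allowed in (3). With $W_v=\delta(J(K_v))$,
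$$\operatorname{Sel}_2(J/K)=\{\alpha\in H:\alpha\in W_v\text{ for all }v\}.$$

**(D2)** $W_v^\perp=W_v$. Indeed, $J[2]$ is the group of even subsets of the roots of $F$, with Weil pairing $(-1)^{\#(T_1\cap T_2)}$. By Shapiro's lemma the cup product is $\langle\ ,\ \rangle_v$. The assertion is then Tate local duality [Mi, I.2.3, I.3.4].

**(D3)** For finite $v$, $\dim W_v=\dim J(K_v)[2]+gd_v$ [St, Lemma 4.4]. For infinite $v$, $W_v=\Omega_v/L_v^{\times2}$, as one sees from the signs of $x-\theta_i$ on the set where $F(x)>0$.

For an order $A$, put $\Lambda_v(A)=\operatorname{pr}(A_v^\times)$ for finite $v$, and $\Lambda_v(A)=W_v$ for infinite $v$. Define
$$X(A)=\{\alpha\in H:\ \alpha\in\Lambda_v(A)^\perp\text{ for all }v\}.$$

**Lemma 5.** *Hilbert symbols identify $X(A)$ with $\operatorname{Hom}(\mathcal P(A),\pm1)$, and $\dim X(A)=n(A)$.*

*Proof.* Invertible ideals are exactly the locally principal ones. With weak approximation at the infinite places, this gives
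$$\operatorname{Pic}^\infty(A)=\mathbb A_L^\times\Big/L^\times\prod_{v\mid\infty}\Omega_v\prod_{v\nmid\infty}A_v^\times .$$
For real $v$, the group $\Omega_v$ contains the positive scalars, and its elements have positive norm. So inclusion and norm of idèles induce maps $\operatorname{Cl}^+(K)\to\operatorname{Pic}^\infty(A)\to\operatorname{Cl}^+(K)$. Their composite is the $m$-th power map. As $m$ is odd, the first map becomes a split injection after tensoring with $\mathbb F_2$. Thus $\dim\mathcal P(A)=n(A)$.

By class field theory for each factor of $L$, the characters of $\mathbb A_L^\times/L^\times$ of order dividing 2 are the maps $(\beta_v)\mapsto\prod_v\langle\alpha,\beta_v\rangle_v$, for unique $\alpha\in L^\times/L^{\times2}$. Such a character kills $\mathbb A_K^\times$ if and only if $N\alpha$ is everywhere locally a square, that is, $\alpha\in H$. In that case it kills all $\Omega_v$ and $A_v^\times$ if and only if $\alpha\in X(A)$. ∎

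## 3. The local theorem

**Theorem 6.** *For every finite place $v$ and every equation (3),*
$$\operatorname{pr}(R_v^\times)=\delta(J_v^{s_v}).$$

In this section we drop the subscript $v$. We work in the coordinates of (3), and write $\theta$ for the corresponding root of $f=Q^2+4P$. A bar denotes reduction modulo $\pi$, and a prime on a polynomial denotes its derivative.

### 3.1. Preliminaries

The model $\mathcal C$ is glued from (3) and the chart
$$Y^2+z^{g+1}Q(1/z)\,Y=z^{2g+2}P(1/z),\qquad z=1/x,\quad Y=y/x^{g+1}.\tag{4}$$
It is finite flat of degree 2 over $\mathbb P^1_O$. The reduction of (4) is an Eisenstein equation over $k[[z]]$. Hence the special fibre $\bar{\mathcal C}$ is geometrically integral. It is locally planar and has arithmetic genus $g$.

We have $f=\pi^{2s}h$ with $h\in O[x]$ primitive. Indeed, if $v(Q)<v(2)$ then $v(f)=2v(Q)$, and otherwise $f/4$ is integral and monic.

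Regard $h$ as a binary form of degree $m$, and let $Z\subset\mathbb P^1_O$ be its zero scheme. Then $Z$ is finite flat over $O$. Its special fibre $\bar Z$ may contain $\infty$. The ring $B=\Gamma(Z,\mathcal O_Z)$ equals $R_h$ [Wo, §2], and (2) shows that $R=O+\pi^{2s}B$. Thus
$$R^\times=B^\times\ \text{ if }s=0,\qquad R^\times=O^\times(1+\pi^{2s}B)\ \text{ if }s>0.\tag{5}$$

Regard polynomials of degree at most $r$ as sections of $\mathcal O(r)$. Let $U\in O[x]$ have degree $r$ and unit leading coefficient, with $\bar U$ coprime to $\bar h$. Then $U$ trivializes $\mathcal O(r)$ on $Z$. This has two consequences.

**(Z1)** For $V\in O[x]$ of degree at most $r$, we have $V(\theta)/U(\theta)\in B$. This element is a unit if $V$ satisfies the same conditions as $U$.

**(Z2)** If $r\ge m$, every element of $B$ has this form, because $H^1(\mathbb P^1_O,\mathcal O(r-m))=0$.

Let $O_r$ be the unramified extension of $O$ of degree $r$, with residue field $k_r$. For $r>m$, a *good point of degree $r$* is a solution $(\xi,\eta)\in O_r^2$ of (3) that lies in the smooth locus of $\mathcal C$ and satisfies $k(\bar\xi)=k_r$.

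A good point defines a relative Cartier divisor $D\cong\operatorname{Spec}O_r$ on $\mathcal C$. Since $r>m$, the element $h(\xi)$ is a unit, and (Z1) and (Z2) apply to the minimal polynomial of $\xi$. Let $D_1,D_2$ be good points of the same degree, and let $U_1,U_2$ be any unit multiples of the corresponding minimal polynomials. Then (D1) gives
$$\delta(D_2-D_1)=\operatorname{pr}\big(U_2(\theta)/U_1(\theta)\big).\tag{6}$$

### 3.2. The case $s=0$

**Proof that $\delta(J^0)\subset\operatorname{pr}(B^\times)$.** Let $\mathcal L$ be a line bundle of degree zero on $\mathcal C$. Let $\Sigma$ be the finite set of closed points of $\bar{\mathcal C}$ above $\bar Z\cup\{\infty\}$.

The bundle $\mathcal M=x^*\mathcal O(1)$ is ample. By Serre vanishing, for large $j$ both $\mathcal M^j$ and $\mathcal L\otimes\mathcal M^j$ have a section vanishing at no point of $\Sigma$. Let $D_1$ and $D_2$ be the zero schemes of these sections. Since $\bar{\mathcal C}$ is integral, they are finite flat over $O$. They have the same degree and are disjoint from the preimage of $Z\cup\{\infty\}$.

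Let $U_i$ be the characteristic polynomial of $x$ on $\Gamma(D_i,\mathcal O_{D_i})$. It is monic, and $\bar U_i$ is coprime to $\bar h$. By (D1), $\delta(\mathcal L)$ is the class of $U_2(\theta)/U_1(\theta)$. This element lies in $B^\times$ by (Z1).

**Proof that $\operatorname{pr}(B^\times)\subset\delta(J^0)$.** Since $\bar f\ne0$, the quadratic extension $k(\bar{\mathcal C})/k(x)$ is separable. Let $\chi$ be its Artin character. Let $\mu=\operatorname{ord}_z z^m\bar f(1/z)$ be the multiplicity of $\infty$ in $\bar Z$.

The reduction of (4) is Eisenstein with discriminant $z^{m+1}\bar f(1/z)$. By the conductor–discriminant formula, the conductor exponent of $\chi$ at $\infty$ is $\mu+1$. Therefore $\chi$ does not factor through the ray class group $\operatorname{Cl}_{\bar Z}$ of $k(x)$ with modulus $\bar Z$. Here ray class groups include divisors of all degrees.

Choose a modulus $\mathfrak m$ divisible by $\bar Z$ and by the conductor of $\chi$. Then $\chi$ is nontrivial on the kernel of the surjection $\operatorname{Cl}_{\mathfrak m}\to\operatorname{Cl}_{\bar Z}$. So every class in $\operatorname{Cl}_{\bar Z}$ has a lift on which $\chi=1$. By the prime number theorem for ray classes of $k(x)$ [Ha], every class in $\operatorname{Cl}_{\mathfrak m}$ of sufficiently large degree contains a place. Hence:

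> For all large $r$, every class of degree $r$ in $\operatorname{Cl}_{\bar Z}$ contains a place that splits in $k(\bar{\mathcal C})$.

Fix such an $r>m$, and let $b\in B^\times$. Choose $\varphi\in k(x)^\times$ that is regular along $\bar Z$ and restricts to $\bar b$ on it. Choose a split place $\mathfrak p_1$ of degree $r$, and a split place $\mathfrak p_2$ in the class of $\mathfrak p_1+\operatorname{div}\varphi$.

These places are defined by irreducible polynomials $\bar U_1,\bar U_2\in k[x]$ of degree $r$. After scaling $\bar U_2$ by a constant, $\bar U_2/\bar U_1$ restricts to $\bar b$ on $\bar Z$. Lift them to $U_1,U_2\in O[x]$ of degree $r$. Then $b-U_2(\theta)/U_1(\theta)\in\pi B$. By (Z2) we may change the lift $U_2$ so that
$$U_2(\theta)/U_1(\theta)=b.$$

Each $U_i$ has a root $\xi_i\in O_r$. The equation $y^2+Q(\xi_i)y=P(\xi_i)$ has unit discriminant $f(\xi_i)$. Its reduction has a root in $k_r$, because $\mathfrak p_i$ splits. Hensel's lemma now gives a good point $D_i=(\xi_i,\eta_i)$. The class of $D_2-D_1$ lies in $J^0$, and $\delta(D_2-D_1)=\operatorname{pr}(b)$ by (6).

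### 3.3. The case $s>0$

Now $k$ has characteristic 2, and the affine part of $\bar{\mathcal C}$ is $y^2=\bar P(x)$. Since $m$ is odd, $\bar P'$ is monic of degree $m-1$.

Fix $r>m$ and a generator $\bar\xi$ of $k_r$ over $k$. The element $\bar P(\bar\xi)$ is a square in $k_r$, and $\bar P'(\bar\xi)\ne0$. So there is a smooth $k_r$-point above $\bar\xi$, and it lifts to a good point $D=(\xi,\eta)$. Let $U$ be the minimal polynomial of $\xi$.

Put $\Psi=y^2+Qy-P$. Since $\Psi_y(\xi,\eta)^2=f(\xi)$, the partial derivatives at $(\xi,\eta)$ satisfy
$$\Psi_x\equiv P'(\xi)\not\equiv0\pmod\pi,\qquad \Psi_y=\pi^sw,\quad\text{where } w^2=h(\xi)\in O_r^\times.\tag{7}$$

**Proof that $\delta(J^s)\subset\operatorname{pr}(1+\pi^{2s}B)$.** Let $\mathcal L$ be a line bundle that is trivial modulo $\pi^s$. Since $r>2g-2$, duality on the integral Gorenstein curve $\bar{\mathcal C}$ gives $H^1(\bar{\mathcal C},\mathcal L(D))=0$. By Nakayama's lemma, $H^1(\mathcal C,\mathcal L(D))=0$.

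Modulo $\pi^s$ we have $\mathcal L(D)\cong\mathcal O(D)$. The canonical section of the latter therefore lifts to a section of $\mathcal L(D)$ on $\mathcal C$. Its zero scheme $D_2$ is finite flat over $O$ and equals $D$ modulo $\pi^s$. So $D_2$ is étale over $O$, and it is a good point $(\xi_2,\eta_2)\equiv(\xi,\eta)\pmod{\pi^s}$.

Taylor expansion gives
$$0\equiv\Psi_x\cdot(\xi_2-\xi)+\Psi_y\cdot(\eta_2-\eta)\pmod{\pi^{2s}}.$$
By (7), $\xi_2\equiv\xi\pmod{\pi^{2s}}$. The minimal polynomial $U_2$ of $\xi_2$ thus satisfies $U_2\equiv U\pmod{\pi^{2s}}$. By (Z1), $U_2(\theta)/U(\theta)\in1+\pi^{2s}B$. Since $\mathcal L\cong\mathcal O(D_2-D)$, the claim follows from (6).

**Proof that $\operatorname{pr}(1+\pi^{2s}B)\subset\delta(J^s)$.** Let $b\in B$. By (Z2), write $b=V(\theta)/U(\theta)$ with $V\in O[x]$ of degree at most $r$. The polynomial $U_2=U+\pi^{2s}V$ has a root
$$\xi_2=\xi+\pi^{2s}\lambda\in O_r,\qquad \lambda\equiv V(\xi)/U'(\xi)\pmod\pi .$$

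We look for a point $(\xi_2,\ \eta+\pi^sw\,t)$ with $t\in O_r$. By (7), $\pi^{-2s}\Psi(\xi_2,\eta+\pi^sw\,t)$ is a polynomial in $O_r[t]$ congruent to
$$h(\xi)(t^2+t)+P'(\xi)\lambda \pmod \pi.$$
By Hensel's lemma and additive Hilbert 90, it has a root in $O_r$ provided that
$$T(V):=\operatorname{Tr}_{k_r/\mathbb F_2}\left(\frac{\bar P'(\bar\xi)\,\bar V(\bar\xi)}{\bar h(\bar\xi)\,\bar U'(\bar\xi)}\right)=0 .$$

For $c\in O$, replacing $V$ by $V+c\,x^{r-m}h$ does not change $b$ and keeps the degree at most $r$. Euler's formula says that $\operatorname{Tr}_{k_r/k}(\bar\xi^{\,i}/\bar U'(\bar\xi))$ is $0$ for $0\le i<r-1$ and is $1$ for $i=r-1$. Since $x^{r-m}\bar P'$ is monic of degree $r-1$, we get
$$T(V+c\,x^{r-m}h)=T(V)+\operatorname{Tr}_{k/\mathbb F_2}(\bar c).$$
So we may choose $V$ with $T(V)=0$.

We obtain a good point $D_2$ congruent to $D$ modulo $\pi^s$. The class of $D_2-D$ lies in $J^s$, and (6) gives $\delta(D_2-D)=\operatorname{pr}(1+\pi^{2s}b)$.

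Together with (5) and §3.2, this proves Theorem 6. ∎

**Lemma 7.** *The index $[J^0:J^s]$ divides $(\#k)^{gs}$, where $s=s_v$.*

*Proof.* We may assume $s>0$. The normalization of $\bar{\mathcal C}$ is the projective line with coordinate $\sqrt x$. The normalization map is bijective and induces isomorphisms on the residue fields of closed points. Write $\widetilde{\mathcal O}_p$ for the normalization of the local ring $\mathcal O_p$. Then
$$\#\operatorname{Pic}^0(\bar{\mathcal C})=\prod_p\#(\widetilde{\mathcal O}_p^\times/\mathcal O_p^\times)=\prod_p\#(\widetilde{\mathcal O}_p/\mathcal O_p)=(\#k)^g .$$
For $i\ge1$, the kernel of $\operatorname{Pic}(\mathcal C\otimes O/\pi^{i+1})\to\operatorname{Pic}(\mathcal C\otimes O/\pi^i)$ is a quotient of $H^1(\bar{\mathcal C},\mathcal O)$, which also has order $(\#k)^g$. The lemma follows. ∎

## 4. Proofs of Theorems 1 and 2

*Proof of Theorem 2.* By Theorem 6, $\Lambda_v(R)=\delta(J_v^{s_v})\subset W_v$ for finite $v$. Hence the composite $J(K_v)\to H_v\to\mathcal P(R)$ factors through $G_v$. By (D2),
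$$W_v=W_v^\perp\subset\Lambda_v(R)^\perp,$$
with equality at the infinite places. So $\operatorname{Sel}_2(J/K)\subset X(R)$.

By (D2) again, an element of $X(R)$ lies in $\operatorname{Sel}_2(J/K)$ if and only if it is orthogonal to $W_v$ for every finite $v$. Under the duality of Lemma 5, $\operatorname{Sel}_2(J/K)$ is therefore the annihilator of the image of $\bigoplus_v G_v$. This gives the exact sequence, and the bounds on the dimension follow. The bound on $\tau_v$ follows from Lemma 7. Under the last hypothesis of the theorem, all $G_v$ vanish. ∎

*Proof of Theorem 1.* Apply Theorem 2 with minimal equations. Then $Q=a_1x+a_3$ and $Q^2+4P=4x^3+b_2x^2+2b_4x+b_6$. So $R=R_E$, $s_v=v(\mathfrak s)$, and $E(K_v)/J_v^0=\Phi_v(k_v)$. This gives the inequalities.

It remains to check the description of the primes dividing $\mathfrak s$. In characteristic 2 we have $c_4=a_1^4$, and $\Delta=a_3^4$ when $a_1=0$. So the reduction at $v\mid 2$ is additive exactly when $s_v>0$. ∎

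**Example.** Let $E/\mathbb Q$ be $y^2+xy=x^3-x$, with $\Delta=65$. Here $f=x(4x^2+x-4)$ and $L=\mathbb Q\times\mathbb Q(\sqrt{65})$. With $\omega=(-1+\sqrt{65})/2$, formula (2) gives
$$R_E=\{(a,\beta)\in O_L:\ a\equiv\beta \bmod (4,\omega)\}.$$

The kernel of $\operatorname{Pic}^\infty(R_E)\to\operatorname{Cl}(L)\cong\mathbb Z/2$ is the cokernel of
$$O_L^\times\to\{\pm1\}^3,\qquad \alpha=(a,\beta)\mapsto\big(a\beta\bmod(4,\omega),\ \operatorname{sgn}\alpha_1,\ \operatorname{sgn}\alpha_2\alpha_3\big).$$
The generators $(-1,1)$, $(1,-1)$, $(1,8+\sqrt{65})$ map to $(-,+,-)$, $(-,-,-)$, $(+,-,+)$. So the cokernel has order 2.

The ramified prime above 5 generates $\operatorname{Cl}(L)$, and its square $(1,5)R_E$ is trivial in $\operatorname{Pic}^\infty(R_E)$. Hence $\operatorname{Pic}^\infty(R_E)\cong(\mathbb Z/2)^2$, and $\dim\operatorname{Sel}_2(E/\mathbb Q)=2$. This agrees with the known group $E(\mathbb Q)\cong\mathbb Z\times\mathbb Z/2$. Here $n(O_L)=1$, so the maximal order gives only the interval $[1,2]$.

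## 5. Comparison with the maximal order

Let $v$ be finite. Following [YY], let $M_{1,v}\subset H_v$ consist of the $\alpha$ for which every $L_w(\sqrt\alpha)/L_w$ with $w\mid v$ is unramified. Let $M_{2,v}\subset H_v$ consist of the $\alpha$ with even valuation at every $w\mid v$.

One calls $J$ *lower nice* at $v$ if $M_{1,v}\subset W_v$, *upper nice* if $W_v\subset M_{2,v}$, and *nice* if both hold. We have $M_{2,v}=\Lambda_v(O_L)$, and local class field theory gives $M_{1,v}=M_{2,v}^\perp$.

**Lemma 8** (cf. [S2, §3]). *We have*
$$\dim\frac{M_{1,v}}{M_{1,v}\cap W_v}=t_v,\qquad \dim\frac{W_v}{M_{1,v}\cap W_v}=t_v+gd_v .$$
*Lower niceness, upper niceness and the condition $t_v=0$ are equivalent.*

*Proof.* Let $\Gamma=\operatorname{Gal}(K_v^{\rm ur}/K_v)$. By (D1), $M_{1,v}$ is the kernel of restriction to $K_v^{\rm ur}$. Thus
$$M_{1,v}=H^1(\Gamma,J(K_v^{\rm ur})[2])=J(K_v^{\rm ur})[2]/(\mathrm{Frob}_v-1).$$
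This space has the same dimension as $J(K_v)[2]$.

The subgroup $M_{1,v}\cap W_v$ is the kernel of the map from $M_{1,v}$ to $H^1(\Gamma,J(K_v^{\rm ur}))\subset H^1(K_v,J)$. By [Mi, I.3.8], reduction identifies $H^1(\Gamma,J(K_v^{\rm ur}))$ with $H^1(k_v,\Phi_v)=\Phi_v(\bar k_v)/(\mathrm{Frob}_v-1)$. This proves the first formula. The second follows from (D3).

Finally, taking orthogonal complements and using (D2) shows that $M_{1,v}\subset W_v$ if and only if $W_v\subset M_{2,v}$. ∎

In particular, good reduction always implies niceness, so the extra conditions in [YY, Thm. 1.11(2)] are unnecessary. Also, condition $(\dagger)$ implies upper niceness by [BPT2, §3], and hence niceness.

*Proof of Theorem 3.* (a) Write $\operatorname{Sel}=\operatorname{Sel}_2(J/K)$, $X=X(R^S)$ and $X_v=\Lambda_v(R^S)^\perp$. Localization gives injections
$$\frac{X}{X\cap\operatorname{Sel}}\hookrightarrow\bigoplus_{v\nmid\infty}\frac{X_v}{X_v\cap W_v},\qquad \frac{\operatorname{Sel}}{X\cap\operatorname{Sel}}\hookrightarrow\bigoplus_{v\nmid\infty}\frac{W_v}{X_v\cap W_v}.$$
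For $v\in S$ we have $X_v=M_{1,v}$, and Lemma 8 gives the two local dimensions. For $v\notin S$, Theorem 6 and (D2) give $W_v\subset X_v$ and
$$\dim X_v/W_v=\dim W_v/\Lambda_v(R)\le\tau_v.$$
Since $\dim X=n(R^S)$, part (a) follows.

(b) The first assertion is part of Lemma 8. The two middle inequalities follow from (a). For $v\notin S$ we now have $X_v=W_v$, which contains $M_{1,v}$ with codimension $gd_v$. So $X(R^S)$ contains $X(O_L)$ with codimension at most $g\sum_{v\notin S}d_v$. As $\sum_vd_v=[K:\mathbb Q]$, the outer inequalities follow. ∎

## 6. Proof of Theorem 4

For each class $u\in\prod_{v\mid2}O_v^\times/O_v^{\times2}$, choose a totally positive $c_u\in O_K$ that represents $u$ and is prime to $2\operatorname{disc}K$. Let $M$ be the product of the distinct rational primes dividing the norms of the $c_u$.

For a positive integer $b$, consider the following curves.

| | Equation | $f=Q^2+4P$ | $\Delta$ |
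|---|---|---|---|
| $E_b^+$ | $y^2+xy=x^3+b(4x+1)^2$ | $(4x+1)(x^2+16bx+4b)$ | $b(16b-1)$ |
| $E_b^-$ | $y^2+xy=x^3+bx^2+x$ | $x(4x^2+(4b+1)x+4)$ | $(4b-7)(4b+9)$ |

In each family, $\Delta$ is a product of two linear polynomials in $b$ with distinct roots modulo every odd prime. Also $\Delta\equiv1\pmod 8$ when $b\equiv-1\pmod 8$. The elementary squarefree sieve therefore gives infinitely many $b$ for which $\Delta$ is squarefree, congruent to $1$ modulo $8$, divisible by $M$, and prime to $\operatorname{disc}K$. The denominator of the $j$-invariant is $|\Delta|$, so infinitely many $j$-invariants occur.

Fix such a curve $E$. Then $v(\Delta)\le1$ at every finite place $v$ of $K$, and the reduction above 2 is good. All Tamagawa numbers equal 1. So $E$ is nice everywhere and satisfies the hypotheses of the equality in Theorem 1. By Lemma 8, $W_v=M_{1,v}=M_{2,v}$ for odd $v$. Hence there is an exact sequence
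$$0\to X(O_L)\to\operatorname{Sel}_2(E/K)\xrightarrow{\ \rho\ }\bigoplus_{v\mid2}W_v/M_{1,v},$$
whose last term has dimension $[K:\mathbb Q]$. It suffices to show that $\rho$ is surjective for $E_b^+$ and zero for $E_b^-$.

**Local classes.** Let $v\mid2$. Since $\Delta\equiv1\pmod 8$, we have $L_v=K_v^3$. Since $\bar f=x^2$, the point $\infty$ is a simple point of $\bar Z$. It corresponds to the unique non-integral root of $f$, which we list first, and it splits off a factor $O_v$ of $R_v$.

By Theorem 6, $(1,a,a)=\operatorname{pr}(a,1,1)$ lies in $W_v$ for every $a\in O_v^\times$. This class lies in $M_{1,v}$ exactly when $K_v(\sqrt a)/K_v$ is unramified. These classes therefore span a subspace of dimension $d_v$ in $W_v/M_{1,v}$, which is the whole space. Thus
$$W_v=M_{1,v}\cdot\{(1,a,a):a\in O_v^\times\}.\tag{8}$$

**Global classes.** We have $L=K\times K(\sqrt\Delta)$. Put $\gamma_u=(1,c_u)\in H$. Every prime dividing $c_u$ ramifies in $K(\sqrt\Delta)$, so $\gamma_u$ has even valuation everywhere. It is also totally positive. Hence $\gamma_u\in W_v$ for all $v\nmid2$, including the infinite places.

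**The family $E_b^+$.** The non-integral root is the rational root $-1/4$. So $\gamma_u$ localizes at $v\mid2$ to $(1,c_u,c_u)$. By (8), the $\gamma_u$ lie in $\operatorname{Sel}_2(E/K)$ and their images fill the target of $\rho$. So $\rho$ is surjective.

**The family $E_b^-$.** The rational root $0$ is integral, and we list it last. Then $\gamma_u$ localizes at $v\mid2$ to $(c_u,c_u,1)\in M_{2,v}=M_{1,v}^\perp$.

Let $\alpha\in\operatorname{Sel}_2(E/K)$. By (8), $\alpha\equiv(1,a_v,a_v)$ modulo $M_{1,v}$ for some $a_v\in O_v^\times$, at each $v\mid2$. By (D2), $\langle\alpha,\gamma_u\rangle_v=1$ for $v\nmid2$. Hilbert reciprocity now gives
$$1=\prod_{v\mid2}\langle\alpha,\gamma_u\rangle_v=\prod_{v\mid2}(a_v,c_u)_v\qquad\text{for every }u .$$
So each $a_v$ is orthogonal to $O_v^\times$, which means that $K_v(\sqrt{a_v})/K_v$ is unramified. Hence $\rho(\alpha)=0$. ∎
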